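\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{C}P}

\begin{document}

\title[Non-bounding quasitoric $SU$-manifolds]{One family of non-bounding quasitoric $SU$-manifolds in all possible dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that for every $n\ge5$ there is a specially omnioriented quasitoric $2n$-manifold which is nonzero in complex bordism. One characteristic function over $\Delta^{n-3}\times\Delta^3$ works for all $n$, and the proof reduces to the inequality $\binom{n-1}{2}>3$. The polytope has the least possible number of facets.
\end{abstract}

\maketitle

\section{Introduction}

An omnioriented quasitoric manifold $M^{2n}$ has a canonical stably complex structure, and hence a class in $\Omega^U_{2n}$. It is called \emph{specially omnioriented} if $c_1(M)=0$. Buchstaber, Panov and Ray \cite{BPR10} proved that such a manifold represents zero when $n<5$, and conjectured that it always does. L\"u and Wang \cite{LW} found counterexamples for all $n\ge5$ except $n=6$. We prove their theorem in the following stronger form, where $s_n$ denotes the Milnor number.

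\begin{thm}\label{main}
For every $n\ge5$ there is a specially omnioriented quasitoric $2n$-manifold $M_n$ over $\Delta^{n-3}\times\Delta^3$ with $s_n[M_n]\ne0$. In particular, $[M_n]\neq0$ in $\Omega^U_{2n}$.
\end{thm}

\subsection*{Previous proofs}
L\"u and Wang use two infinite families and their products. They pass to the fixed sets of conjugation, identify these with Stong manifolds, and apply Stong's indecomposability criterion in unoriented bordism. The cases $n=7,8,12$ need three further examples.

The simplest previous proof we know is due to L\"u and Panov \cite[\S4]{LP}; see also the survey \cite{CLP}. It includes $n=6$ and uses the Milnor number. For odd $n$ it uses two-stage projective bundles $\widetilde L(n_1,n_2)$. For even $n$ it uses three-stage bundles $\widetilde N(n_1,n_2)$, whose Milnor numbers require a second calculation, in a cohomology ring with three generators. L\"u and Panov go on to obtain polynomial generators of $\Omega^{SU}\otimes\Z[\frac12]$ in these dimensions, a further result that we do not reprove.

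\subsection*{What is new}
Our contribution is the proof. It has one construction and one calculation, with no division by parity, no exceptional dimensions and no three-stage bundles. The calculation involves two cohomology generators and a single binomial coefficient. Its only inputs are the standard description of quasitoric manifolds and the bordism invariance of Chern numbers. The examples also have the least possible number of facets in every dimension (Proposition~\ref{min}).

The ingredients have the following sources. Changing the omniorientation of a toric projective bundle to make $c_1$ vanish is the idea of \cite{LW}, and testing the result with $s_n$ is the method of \cite{LP}. The choice of fibre comes from the twisted projective bundles of H\"ohn \cite[\S1.3]{H} and from Totaro \cite{T}, who used twisted $\CP^3$-bundles and their Milnor numbers to study flops. Our observation is that one especially simple bundle of this kind is both quasitoric and $SU$ for every $n$. No result of these four papers is needed in the proof.

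\section{Standard facts}

The following facts are due to Davis and Januszkiewicz \cite{DJ} and, for omniorientations, to Buchstaber, Panov and Ray \cite{BPR07}. See also \cite[\S7.3]{BP}.

Let $P$ be a simple $n$-polytope. A \emph{characteristic function} assigns a vector $\lambda(F)\in\Z^n$ to each facet $F$, so that the vectors of the $n$ facets at any vertex form a basis of $\Z^n$. It determines a quasitoric $2n$-manifold $M$ over $P$ and, together with either orientation of $M$, an omniorientation. The classes $v_F\in H^2(M;\Z)$ dual to the characteristic submanifolds depend only on $\lambda$, and satisfy:
\begin{enumerate}
\item[(a)] $\sum_F\lambda_i(F)\,v_F=0$ for each coordinate $\lambda_i$ of $\lambda$.
\item[(b)] The product of the $v_F$ over a set of facets with empty intersection is zero. The product over the $n$ facets at a vertex evaluates to $\pm1$ on the fundamental class.
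\item[(c)] The total Chern class is $c(M)=\prod_F(1+v_F)$.
\end{enumerate}
By (c) and Newton's identities, $\sum_F v_F^n$ is a universal integer polynomial in the Chern classes. Its value on the fundamental class, the \emph{Milnor number} $s_n[M]$, therefore vanishes if $M$ represents zero in $\Omega^U_{2n}$.

\section{Proof of Theorem~\ref{main}}

Put $k=n-3$ and $d=k+1$.

\subsection*{The manifold}
Let $A_0,\dots,A_k$ and $B_0,\dots,B_3$ be the facets of $\Delta^k\times\Delta^3$ coming from the first and second factors. Let $e_1,\dots,e_k,f_1,f_2,f_3$ be the standard basis of $\Z^n=\Z^k\oplus\Z^3$, and set
\begin{align*}
\lambda(A_i)&=e_i\quad(1\le i\le k), & \lambda(A_0)&=d f_1-e_1-\dots-e_k,\\
\lambda(B_j)&=f_j\quad(1\le j\le 3), & \lambda(B_0)&=-f_1+f_2+f_3.
\end{align*}
A vertex lies on all facets except one $A_i$ and one $B_j$. Any three of the $\lambda(B_j)$ form a basis of $\Z^3$, and any $k$ of the $\lambda(A_i)$ project to a basis of $\Z^n/\Z^3$. So $\lambda$ is a characteristic function. Let $M_n$ be the resulting manifold.

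\subsection*{The first Chern class}
Put $x=v_{A_0}$, $y=v_{B_0}$ and $z=y-dx$. By (a), the classes of $A_0,\dots,A_k,B_0,\dots,B_3$ are, in order,
\begin{equation}\label{roots}
\underbrace{x,\ \dots,\ x}_{d},\quad y,\quad z,\quad -y,\quad -y .
\end{equation}
Their sum is zero, so $c_1(M_n)=0$ by (c).

\subsection*{The Milnor number}
By (b) we have
\[
x^{k+1}=0,\qquad y^3z=0,
\]
and we can orient $M_n$ so that $\omega=x^ky^3$ evaluates to $1$. The first relation gives $x^n=0$. The second says that $y\cdot y^3=dx\cdot y^3$, so $y^n=d^k\omega$. Finally, expand $z^n=z\,(y-dx)^{k+2}$ by the binomial theorem. Every term is divisible by $x^{k+1}$ or by $y^3z$, except the one containing $x^ky^2z$. Since $x^kz=x^ky$, we get
\[
z^n=\binom{k+2}{2}(-d)^k\,x^ky^2z=\binom{n-1}{2}(-d)^k\,\omega .
\]
Adding the $n$th powers of the classes \eqref{roots} gives
\begin{equation}\label{sn}
s_n[M_n]=d^k\left((-1)^k\binom{n-1}{2}+1+2(-1)^n\right).
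\end{equation}
For $n\ge5$ we have $\binom{n-1}{2}\ge6>3$, so this is not zero. \qed

\section{Complements}

Nothing in this section is needed for Theorem~\ref{main}.

\subsection*{The geometry}
As a smooth manifold, $M_n$ is the projective bundle
\[
\mathbb P(K\oplus\underline{\C}^3)\longrightarrow\CP^{n-3},
\]
where $K=\mathcal O(-d)$ is the canonical bundle of the base. Indeed, negating $\lambda(B_2)$ and $\lambda(B_3)$, and then the last two coordinates, turns $\lambda$ into the usual ray generators of this toric variety.

This explains the construction. The summand $K$ cancels the first Chern class of the base, and reversing two of the four fibre facets cancels that of the fibre. The class $z$ is dual to $\mathbb P(\underline{\C}^3)=\CP^{n-3}\times\CP^2$, which is why only one binomial coefficient survives in $z^n$.

\subsection*{The values}
Formula \eqref{sn} can be written as
\[
s_n[M_n]=\frac{(n-2)^{n-3}}{2}\cdot
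\begin{cases}
n(n-3), & n\text{ odd},\\
-(n+1)(n-4), & n\text{ even}.
\end{cases}
\]
For example, $s_5[M_5]=45$ and $s_6[M_6]=-448$. The construction also makes sense for $n=4$, where it gives $0$, as \cite{BPR10} requires. Since $s_n$ vanishes on products of manifolds of positive dimension, $[M_n]$ is indecomposable in $\Omega^U_*\otimes\mathbb Q$ for all $n\ge5$.

\subsection*{Optimality}
The range $n\ge5$ is best possible by \cite{BPR10}. The number of facets of $\Delta^{n-3}\times\Delta^3$, namely $n+2$, is also best possible.

\begin{prop}\label{min}
A specially omnioriented quasitoric $2n$-manifold $M$, $n\geq1$, over a polytope with fewer than $n+2$ facets represents zero in $\Omega^U_{2n}$.
\end{prop}

\begin{proof}
The polytope is a simplex, with facets $F_0,\dots,F_n$. By the basis condition, all coordinates of $\lambda(F_0)$ in the basis $\lambda(F_1),\dots,\lambda(F_n)$ are $\pm1$. By (a), every facet class is then $\pm v$, where $v=v_{F_0}$, and by (b), $v$ has infinite order. Since $c_1(M)=0$, the two signs occur equally often. Thus $n$ is odd and $c(M)=(1-v^2)^{(n+1)/2}$, so $c_i(M)=0$ for all odd $i$. Every Chern monomial of degree $2n$ contains such a factor. Hence all Chern numbers vanish, and $[M]=0$ by the theorem of Milnor and Novikov that Chern numbers determine complex bordism classes (see \cite{S}).
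\end{proof}

\end{document}
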